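# Spherical functions on Kac–Moody symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop the theory of spherical functions for the spaces of symmetric and of unramified Hermitian elements in an arbitrary split Kac–Moody group over a non-archimedean local field. We prove a relative Satake isomorphism and a Macdonald formula. We deduce a Kac–Moody form of Hironaka's freeness conjecture and, in the Hermitian case, a product formula of Gindikin–Karpelevich type.

## 1. Introduction

### 1.1. Main results

Fix a non-archimedean local field $F_0$. We work in one of two cases.

- **(uH)** $F/F_0$ is the unramified quadratic extension, with conjugation $a\mapsto\bar a$.
- **(S)** $F=F_0$ has odd residue characteristic, and $\bar a=a$.

Write $\mathcal O$ for the integers of $F$, $q$ for its residue cardinality, $\varpi$ for a uniformizer of $F_0$, and $\mathrm{Nm}(a)=a\bar a$.

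Let $G$ be the group of $F$-points of a split Kac–Moody group in the sense of Tits. The generalized Cartan matrix is arbitrary. Let $T$ be the maximal torus, $Y$ its cocharacter lattice, $d=\operatorname{rank}Y$, $U$ the positive unipotent subgroup and $W$ the Weyl group. The simple roots $\alpha_1,\dots,\alpha_r$ are assumed linearly independent, and so are the simple coroots. Let $K$ be generated by $T(\mathcal O)$ and the $\mathcal O$-points of the real root groups.

Let $g\mapsto g^*$ be the conjugate transpose. It is the anti-involution which acts by $t\mapsto\bar t$ on $T$ and by $g\mapsto{}^t\bar g$ on each simple root $\mathrm{SL}_2$. We put
$$g\cdot x=gxg^*,\qquad X=G\cdot T(F_0).$$
This is a union of symmetric spaces of $G$. For $\mathrm{GL}_n$ it consists of the nondegenerate Hermitian or symmetric matrices. For $\mathrm{SO}_n$ in the case (S), it gives the orthogonal spaces of Friedberg–Jacquet type of Corato-Zanarella [CZ2]. For affine $G$ it gives symmetric spaces of $p$-adic loop groups. In the case (S) every simple root is of type $N$.

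A subset of $Y$ is *almost finite* if it lies in a finite union of sets $\{\mu:\mu\le\lambda\}$, where $\le$ is the dominance order. Consider functions supported on $\bigcup K\varpi^\lambda K$, with $\lambda$ running over an almost finite set of dominant coweights. The $K$-bi-invariant ones on $G$ form the spherical Hecke algebra $\mathcal H(G,K)$ of Braverman–Kazhdan [BK] and Gaussent–Rousseau [GR]. We denote the $K$-invariant ones on $X$ by $\mathcal S(X/K)$, and show that they form a module over $\mathcal H(G,K)$. When $G$ is reductive, these are the usual spaces of compactly supported functions.

**Theorem A** (§5.1). *Suppose that $(\alpha_1,\dots,\alpha_r)\colon Y\to\mathbb Z^r$ is surjective. Then $\mathcal S(X/K)$ is a free $\mathcal H(G,K)$-module. Its rank is $2^d$ in the case (uH) and $4^d$ in the case (S).*

Every Cartan matrix has root data with this property. The remaining theorems do not assume it.

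Let $\Lambda=T(F_0)/\mathrm{Nm}\,T(\mathcal O)$, and write $|t|\in Y$ for the valuation, or *degree*, of $t\in\Lambda$. We call $t$ dominant if $|t|$ is. Let $\mathbb C[[\Lambda]]$ be the ring of series $\sum a_te^t$ whose set of degrees is almost finite. We abbreviate $e^{\varpi^\mu}$ to $e^\mu$, and write $f\mapsto f^{[2]}$ for the substitution $e^\mu\mapsto e^{2\mu}$. Fix $\rho\in\operatorname{Hom}(Y,\mathbb Q)$ with all $\rho(\alpha_i^\vee)=1$. The *Radon transform* of $\phi$ is
$$\mathcal R\phi=\sum_{t\in\Lambda}q^{\rho(|t|)/2}\Big(\sum_{u\in (U\cap K)\backslash U}\phi(utu^*)\Big)e^t.$$

We now describe its image. An *$i$-string* is a coset of $\alpha_i^\vee(F_0^\times)$ in $\Lambda$. For $t$ on it write $\alpha_i(t)=\varpi^ma_0$ with $a_0$ a unit. The parity of $m$ and the class of $a_0$ modulo norms depend only on the string. Put
$$v=q^{-1/2},\qquad \mathbf x=e^{-\alpha_i^\vee},\qquad \mathbf a=e^{\alpha_i^\vee(a_0)}.$$
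In the case (S), let $\kappa=\pm1$ be the quadratic character of $-a_0$. Let $\zeta$ be a nonsquare unit, and put $p_\pm=\frac12(1\pm e^{\alpha_i^\vee(\zeta)})$. Let $D_i$ and $\varepsilon_i$ act on each $i$-string as multiplication by the following elements.

| | $D_i$ | $\varepsilon_i$ |
|---|---|---|
| (uH) | $1-v\mathbf x$ | $(-1)^m\mathbf x$ |
| (S), $m$ odd | $1-v\mathbf a\mathbf x$ | $-\mathbf a\mathbf x$ |
| (S), $m$ even | $(1-v\mathbf x)(1-\kappa v\mathbf x)p_++p_-$ | $-\mathbf a(\mathbf x^2p_++p_-)$ |

The involutions $\sigma_i=D_i^{-1}\varepsilon_is_iD_i$ turn out to define an action $w\mapsto\sigma_w$ of $W$ on rational functions. Let $\mathbb C[[\Lambda]]^\sigma$ consist of the series $g$ which satisfy, coefficient by coefficient, the *straightening relations*
$$D_ig=\varepsilon_i\,s_i(D_ig)\qquad(1\le i\le r).\tag{1.1}$$
Finally let
$$C_\tau=\mathfrak m_\tau\prod_{\beta>0\text{ real}}\frac{1-\tau e^{-\beta^\vee}}{1-e^{-\beta^\vee}},\qquad C=C_{q^{-1}}^{[2]}.$$
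Here $\mathfrak m_\tau$ is the Kac–Moody correction factor of §2.1, which is $1$ in finite type.

**Theorem B** (§4.3). *The map $\mathcal A\phi=C^{-1}\mathcal R\phi$ is an isomorphism*
$$\mathcal A\colon\mathcal S(X/K)\xrightarrow{\ \sim\ }\mathbb C[[\Lambda]]^\sigma,$$
*and $\mathcal A(h*\phi)=\mathrm{Sat}(h)^{[2]}\,\mathcal A\phi$ for all $h\in\mathcal H(G,K)$.*

For dominant $\lambda$ let $J_\lambda=\{i:\alpha_i(\lambda)=0\}$, and let $W_\lambda$ be its stabilizer. In the case (uH) we call every dominant $\lambda$ *moderate*. In the case (S) we call $\lambda$ moderate if every proper subset of $J_\lambda$ is of finite type. Thus all dominant $\lambda$ are moderate if $G$ is reductive or affine.

**Theorem C** (§§4.4, 4.5). *Let $t$ be dominant of degree $\lambda$, and let $\phi$ be the characteristic function of $K\cdot t$.*

1. *(Macdonald formula.) If $W_\lambda$ is finite, then*
$$\mathcal A\phi=\frac{q^{\rho(\lambda)/2}}{n_t}\sum_{w\in W}\sigma_w(e^t).$$
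*The constant $n_t>0$ is given in §4.4, and equals $1$ for regular $\lambda$.*
2. *(Inversion formula.) If $\lambda$ is moderate, then for every dominant $t'$ the coefficient of $e^{t'}$ in $\mathcal A\phi$ is $q^{\rho(|t'|)/2}\phi(t')$.*

In the case (uH) we have $\Lambda=Y$. Let $\phi_\lambda$ be the characteristic function of $K\cdot\varpi^\lambda$. Write $(-1)^{\rho(\mu)}=\exp(\pi\sqrt{-1}\rho(\mu))$, and let $f\mapsto f^{\mathrm{tw}}$ multiply $e^\mu$ by this number.

**Theorem D** (§5.2). *In the case (uH), put $\tau=-q^{-1/2}$. Then*
$$(\mathcal R\phi_0)^{\mathrm{tw}}=C_{\tau^2}^{[2]}/C_\tau.$$
*The map $\phi\mapsto(\mathcal R\phi/\mathcal R\phi_0)^{\mathrm{tw}}$ is an isomorphism $\mathcal S(X/K)\to\mathbb C[[Y]]^W$. For every dominant $\lambda$, it sends $\phi_\lambda$ to $(-1)^{\rho(\lambda)}q^{\rho(\lambda)/2}P_\lambda(\tau)$, where $P_\lambda$ is the Kac–Moody Hall–Littlewood function.*

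**Remark 1.1.** For $\mathrm{GL}_n$ in the case (uH), these results are due to Hironaka [Hir2]. For reductive groups, Hall–Littlewood theory at a negative parameter also appears in Lusztig–Yun [LY]. For $\mathrm{GL}_n$ in the case (S), Hironaka [Hir1] found functional equations and treated $n=2$. Her freeness conjecture was proved in [CZ1], and Chen–Li [CL] recently computed the Plancherel measure of the basic function. Sakellaridis's formula [Sak] excludes roots of type $N$.

The paper [CZ2] proves freeness for the orthogonal Friedberg–Jacquet spaces and leaves their spherical transforms open. Theorems B and C supply them (§5.3).

For Kac–Moody groups, the Satake isomorphism and Macdonald formula of the group itself are in [BK, GR, BKP, BGR], and Whittaker functions are treated in [PP]. We know of no earlier theory of spherical functions on a symmetric space of an infinite-dimensional $p$-adic Kac–Moody group.

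**Remark 1.2.** We do not know whether Theorem C(2) holds for non-moderate $\lambda$. Such $\lambda$ occur only in the case (S), on the boundary of the Tits cone. Theorems A and B include them, and Proposition 4.6 computes their transforms recursively.

### 1.2. Strategy and structure of the paper

The usual approach integrates relative invariants over $K$. Here $K$ has no Haar measure, $W$ has no longest element, and already the basic function has an infinite stabilizer $W_\lambda$. We proceed as follows.

1. We cut each $K$-orbit into Iwahori cells. The transform of the open cell is a sum of monomials.
2. A computation with binary forms shows that $\mathcal R$ turns averaging over a minimal parahoric subgroup into a Demazure–Lusztig operator built from $\sigma_i$.
3. Every cell is reached from the open one through a Levi subgroup of finite type, followed by simple reflections.
4. We make $q^{-1/2}$ a formal variable and apply the Hecke symmetrizer. An integrality argument shows that the result can be specialized back.

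Demazure–Lusztig recursions and formal symmetrizers are adapted from the group case [CM, BKP, BGR]. Step 3 follows the combinatorics of involutions in [RS]. The idea of describing the module by straightening relations comes from [CZ1, CZ2]. Type $N$ brings a further difficulty: $W$ has sign vectors, on which the symmetrizer diverges. Lemma 4.7 controls them.

Section 2 contains the formal identities and Section 3 the group theory. Section 4 proves Theorems B and C, and Section 5 gives the applications.

### 1.3. Notations

We write $x_\beta$ for the real root homomorphisms and $\varphi_i\colon\mathrm{SL}_2(F)\to G$ for the simple root $\mathrm{SL}_2$'s. We put $U_0=U\cap K$. The opposite unipotent subgroup is $U^*$.

For $J\subseteq\{1,\dots,r\}$, $W_J$ is the parabolic subgroup and $W^J$ is the set of minimal representatives of $W/W_J$. If $J$ is of finite type, $w_J$ is the longest element of $W_J$. We put
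$$\mathrm{Inv}(w)=\{\beta>0:w^{-1}\beta<0\},\qquad W_\lambda(\tau)=\sum_{w\in W_\lambda}\tau^{\ell(w)},\qquad W(\tau)=W_0(\tau).$$
Rational functions are always expanded in powers of $e^{-\beta^\vee}$ with $\beta>0$.

Let $\Lambda_0\subseteq\Lambda$ be the subgroup of degree zero. It is trivial in the case (uH), and is $Y/2Y$ in the case (S). For a character $\eta$ of $\Lambda_0$ put
$$e^\mu_\eta=\sum_{t\in\Lambda_0}\eta(t)e^{\varpi^\mu t}.$$
In the case (S), we say that $i$ is *degenerate* for $(\mu,\eta)$ if $\alpha_i(\mu)$ is even and $\eta(\alpha_i^\vee(\zeta))=-1$. In the case (uH) no index is degenerate. A pair $(\lambda,\eta)$ is *admissible* if $\lambda$ is dominant and no $j\in J_\lambda$ is degenerate for it.

## 2. Combinatorics

This section is essentially known [CM, BKP, BGR, MPW]. We include proofs because we need specific estimates.

Let $\tau$ be an indeterminate, and give $\tau^ae^{-\gamma}$ the *order* $a+\rho(\gamma)$. For a real root $\beta$ put
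$$c_\beta=\frac{1-\tau e^{-\beta^\vee}}{1-e^{-\beta^\vee}}.$$
Then $c_\beta+c_{-\beta}=1+\tau$. For $\beta>0$, both $c_\beta-1$ and $c_{-\beta}$ are power series of positive order. Put
$$\Delta=\prod_{\beta>0}c_\beta,\qquad \Delta^w=\prod_{\beta>0}c_{w\beta}=\Delta\prod_{\beta\in\mathrm{Inv}(w)}\frac{\tau-e^{-\beta^\vee}}{1-\tau e^{-\beta^\vee}}.$$
The series $\Delta^w$ has order at least $\ell(w)$.

### 2.1. Hall–Littlewood functions

A $W$-invariant series with almost finite support is a combination of orbit sums of dominant coweights. The orbit sum of $\lambda$ is $e^\lambda$ plus lower terms. Hence, if $A$ is $1$ plus lower terms, we can prescribe the dominant part of $AP$ by exactly one choice of invariant series $P$.

We define the invariant series $\mathfrak m_\tau$ by requiring the dominant part of $\mathfrak m_\tau^{-1}\Delta^{-1}$ to be $1$, and set $C_\tau=\mathfrak m_\tau\Delta$. We define the invariant series $P_\lambda(\tau)$ by requiring the dominant part of $C_\tau^{-1}P_\lambda$ to be $e^\lambda$. Their coefficients lie in $\mathbb Z[\tau]$, and $P_0=1$. Note that $C_\tau/c_{\alpha_i}$ is $s_i$-invariant.

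**Lemma 2.1.** *Let $\lambda$ be dominant. If $\mu=w\lambda-\sum_{\beta\in\mathrm{Inv}(w)}n_\beta\beta^\vee$ is dominant and all $n_\beta\ge0$, then $\mu=\lambda$.*

*Proof.* We have $w^{-1}\mu\ge\lambda\ge\mu\ge w^{-1}\mu$. ∎

The next formula identifies our definitions with the usual ones.

**Proposition 2.2.** $\ \mathfrak m_\tau\sum_w\Delta^we^{w\lambda}=W_\lambda(\tau)P_\lambda(\tau)$.

*Proof.* The terms of $w$ and $s_iw$ add up to $c_{\alpha_i}f+c_{-\alpha_i}s_i(f)$, where $f$ has finitely many terms on each coset of $\mathbb Z\alpha_i^\vee$. On each coset this is an $s_i$-invariant Laurent polynomial. So the sum is $W$-invariant. By Lemma 2.1, its product with $\Delta^{-1}$ has dominant part $W_\lambda(\tau)e^\lambda$. ∎

### 2.2. The symmetrizer

In the twisted group algebra of $W$ over the fraction field of $\mathbb Z[\tau][Y]$, consider
$$\mathbf T_i=c_{\alpha_i}(1+[s_i])-1.$$
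These elements satisfy the braid relations and $(\mathbf T_i+1)(\mathbf T_i-\tau)=0$ [Lus]. Write $\mathbf T_w=\sum_{w'}R_{w',w}[w']$.

**Proposition 2.3.** *Each $R_{w',w}$ is a power series. If it has a term of order $k$, then*
$$\ell(w)\le k+(k+1)(\ell(w')+k).$$
*Moreover $\sum_wR_{w',w}=C_\tau$ for every $w'$.*

*Proof.* Choose a reduced word $w=s_{i_1}\cdots s_{i_n}$. Then $R_{w',w}$ is a sum over walks $1=w_0,\dots,w_n=w'$ with $w_j\in\{w_{j-1},w_{j-1}s_{i_j}\}$. With $\beta=w_{j-1}\alpha_{i_j}$, moving has weight $c_\beta$ and staying has weight $c_\beta-1$. So choosing the shorter of the two candidates has a weight of positive order.

A walk contributing in order $k$ makes at most $k$ such choices. Its other steps form at most $k+1$ runs. A run is a Demazure product with a reduced word, so after a run of $l$ steps the current element has length at least $l$. Afterwards the length drops by at most $k$. Hence $l\le\ell(w')+k$, which gives the bound.

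If $ws_i>w$, then $\mathbf T_w+\mathbf T_{ws_i}$ has the right factor $1+[s_i]$. Therefore $C'=\sum_wR_{w',w}$ does not depend on $w'$.

Now let $[w]$ act on rational functions by $f\mapsto(\Delta^w/\Delta)\,w(f)$. Then $\mathbf T_i1=\tau$. Summing $\mathbf T_w1$ over $w$ gives $W(\tau)=C'\sum_{w'}\Delta^{w'}/\Delta$. By Proposition 2.2 for $\lambda=0$, we get $C'=C_\tau$. ∎

## 3. Preliminaries

### 3.1. Kac–Moody groups over local fields

We use the following facts. Some references work with the opposite Tits cone, which the Chevalley involution exchanges with ours.

**(G1)** [Rém] We have $G=\bigsqcup_{n\in N}UnU^*$, where $N$ is the normalizer of $T$. Let $J$ be of finite type, possibly empty. The Levi subgroup $L_J$ is split reductive. We have $U=U_J\ltimes U^J$, where $U_J=U\cap L_J$ and $L_J$ normalizes $U^J$. The product map $U^J\times L_J\times U^{J*}\to G$ is injective.

**(G2)** [Rou, §§4–5], [BHR] The group $K$ is the fixator of the origin in the masure. The Iwahori subgroup is $I=U_0T(\mathcal O)(U^*\cap I)$, and the middle factor defines a homomorphism $I\to T(\mathbb F_q)$. The group $I$ contains $x_\beta(\varpi\mathcal O)$ for all real $\beta$. For dominant $\lambda$ we have $\varpi^\lambda U_0\varpi^{-\lambda}\subseteq U_0$.

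For $J$ of finite type, $U_0=U_J(\mathcal O)\ltimes U_0^J$ with $U_0^J=U^J\cap K$. The set $K_J=L_J(\mathcal O)I$ is a group, and $I\backslash K_J$ is the set of $\mathbb F_q$-points of the flag variety of $L_J$.

**(G3)** [GR, §§2, 3, 5] We have $G=\bigsqcup_{\mu\in Y}K\varpi^\mu U$, and likewise with $U^*$. The sets $K\varpi^\lambda K$ with $\lambda$ dominant are disjoint. Let $h_\lambda$ be their characteristic functions. Convolution on $\mathcal H(G,K)$ is given at each point by a finite sum, and $h_\lambda*h_\nu$ involves only coweights $\le\lambda+\nu$. The map
$$\mathrm{Sat}(h)=\sum_\mu q^{\rho(\mu)}n_h(\mu)e^\mu,\qquad n_h(\mu)=\sum_{u\in U_0\backslash U}h(u\varpi^\mu),$$
is an isomorphism $\mathcal H(G,K)\to\mathbb C[[Y]]^W$. It sends $h_\lambda$ to $q^{\rho(\lambda)}e^\lambda$ plus lower terms.

**(G4)** [GR, §2], [Héb] If $K\varpi^\lambda K$ meets $K\varpi^\mu U^*$, with $\lambda$ dominant, then $\mu\le\lambda$. The set $U_0\backslash(U\cap K\varpi^\gamma U^*)$ is finite [Héb, Theorem 5.6]. It is empty unless $\gamma\ge0$, and it is a point for $\gamma=0$.

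The groups $K_i=K_{\{i\}}$, together with $I$, generate $K$. On $I$-invariant functions on $X$ define $\mathbf T_i$ by
$$(1+\mathbf T_i)\phi(x)=q^{-1}\sum_{k\in I\backslash K_i}\phi(k\cdot x).$$
These are the inverses of the usual generators of the finite Hecke algebras of the $K_J$. So they satisfy the relations of §2.2 with $\tau=q^{-1}$. For $J$ of finite type, the operator $\Sigma_J=\sum_{w\in W_J}\mathbf T_w$ is
$$\Sigma_J\phi(x)=q^{-\ell(w_J)}\sum_{k\in I\backslash K_J}\phi(k\cdot x).\tag{3.1}$$

### 3.2. The Radon transform

**Proposition 3.1.**

1. *Let $\phi$ be $I$-invariant and supported in $K\varpi^\lambda K$. Then the sums defining $\mathcal R\phi$ are finite, and all its degrees are $\le\lambda$. For $|t|=\lambda$, the coefficient of $e^t$ is $q^{\rho(\lambda)/2}\phi(t)$.*
2. *The formula $(h*\phi)(x)=\sum_{g\in G/K}h(g)\phi(g^{-1}\cdot x)$ makes $\mathcal S(X/K)$ an $\mathcal H(G,K)$-module, and $\mathcal R(h*\phi)=\mathrm{Sat}(h)^{[2]}\mathcal R\phi$.*

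*Proof.* (1) Suppose that $utu^*\in K\varpi^\lambda K$ and $u\in K\varpi^\gamma U^*$. Then $utu^*\in K\varpi^{\gamma+|t|}U^*$. By (G4) we have $0\le\gamma\le\lambda-|t|$, and all the claims follow from (G4).

(2) Take $h=h_\nu$, and let $\phi$ be a characteristic function supported in $K\varpi^\lambda K$. The number of nonzero terms in $(h*\phi)(x)$ is at most $(h_\nu*h_\lambda*h_\nu)(x)$. So the sum is finite and only coweights $\le\lambda+2\nu$ occur. This gives the module structure.

In the double sum for $\mathcal R(h*\phi)$, write $u^{-1}gK=\varpi^\mu u_1^{-1}K$ with $u_1\in U_0\backslash U$. The sum of $h(u\varpi^\mu u_1^{-1})$ over $u\in U_0\backslash U$ is $n_h(\mu)$. Hence
$$\sum_u(h*\phi)(u\cdot t)=\sum_\mu n_h(\mu)\sum_{u_1}\phi\big(u_1\cdot(\varpi^{-2\mu}t)\big),$$
as required. ∎

### 3.3. Iwahori cells

Fix a dominant $\lambda$. Every $y\in W\varpi^\lambda W\subseteq N/T(\mathcal O)$ can be written uniquely as
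$$y=w_1w\varpi^\lambda w_2^{-1},\qquad w_1,w_2\in W^{J_\lambda},\quad w\in W_\lambda.$$
Put $\ell(y)=\ell(w_1)+\ell(w)+\ell(w_2)$ and $\Omega_y=IyI^*$. We have $y^*=w_2w^{-1}\varpi^\lambda w_1^{-1}$ and $\Omega_y^*=\Omega_{y^*}$.

**Lemma 3.2.**

1. *$K\varpi^\lambda K$ is the disjoint union of the $\Omega_y$.*
2. *Suppose that $\ell(s_iy)>\ell(y)$ and $g\in\Omega_y\cup\Omega_{s_iy}$. Then $kg\in\Omega_{s_iy}$ for exactly one $k\in I\backslash K_i$, and $kg\in\Omega_y$ for the other $q$.*
3. *$X\cap\Omega_{\varpi^\lambda}$ is the disjoint union of the orbits $I\cdot t$, for $t\in\Lambda$ of degree $\lambda$. Moreover $\mathcal R(1_{I\cdot t})=q^{\rho(\lambda)/2}e^t$.*

*Proof.* By (G2),
$$\Omega_{\varpi^\lambda}=U_0\varpi^\lambda T(\mathcal O)U_0^*.\tag{3.2}$$

Suppose that $\ell(s_iy)>\ell(y)$, so that $\beta=(w_1w)^{-1}\alpha_i>0$. Then
$$y^{-1}x_{-\alpha_i}(\mathcal O)y=x_{-w_2\beta}(\varpi^{\beta(\lambda)}\mathcal O).$$
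This lies in $I^*$, because either $\beta(\lambda)>0$, or $\beta(\lambda)=0$ and $w_2\beta>0$. The cosets in $I\backslash K_i$ are represented by $s_i$ and by $q$ elements of $x_{-\alpha_i}(\mathcal O)$. This proves (2), granting disjointness. It also shows that the union of the cells is stable under $K$ on the left. By symmetry it is stable on the right, so it is $K\varpi^\lambda K$.

Suppose that $\Omega_y=\Omega_{y'}$ with $y\ne y'$, and take $\ell(y)$ minimal. By (3.2) and (G1), $y\ne\varpi^\lambda$. After applying $*$ if necessary, we have $\ell(s_iy)<\ell(y)$ for some $i$. Then $\Omega_{s_iy}\subseteq K_i\Omega_{y'}$ equals $\Omega_y$ or $\Omega_{s_iy'}$. Both contradict minimality.

For (3), uniqueness in (3.2) shows that every $x=x^*$ in $\Omega_{\varpi^\lambda}$ is $utu^*$, with $u\in U_0$ and $t\in T(F_0)$. The reduction of the $T(\mathcal O)$-factor in (3.2) is equivariant for $I\times I^*$, through the homomorphism of (G2). Also, a unit of $F_0$ which is a norm modulo $\varpi$ is a norm. Hence $I\cdot t=U_0T(\mathcal O)\cdot t$, and (3) follows. ∎

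Only cells with $y=y^*$ meet $X$. For $J\subseteq J_\lambda$ of finite type, put $\Omega_J=\bigcup_{w\in W_J}\Omega_{w\varpi^\lambda}$.

**Proposition 3.3.** *Let $y=y^*$.*

1. *Either $\ell(s_iys_i)=\ell(y)-2$ for some $i$, or $y=w_J\varpi^\lambda$ with $J\subseteq J_\lambda$ of finite type.*
2. *Suppose that $y'=s_iys_i$ has length $\ell(y)+2$, and let $x\in X\cap(\Omega_y\cup\Omega_{y'})$. Then $k\cdot x\in\Omega_{y'}$ for exactly one $k\in I\backslash K_i$, and $k\cdot x\in\Omega_y$ for the other $q$.*
3. *Every $K_J$-orbit in $X\cap\Omega_J$ meets $\Omega_{\varpi^\lambda}$.*

*Proof.* (1) We have $w_1=w_2$ and $w^2=1$. If $w_1\ne1$, take a left descent of $w_1$.

Otherwise let $J$ be the descent set of $w$, which is of finite type. If no $j\in J$ works, the exchange condition gives $w\alpha_j=-\alpha_j$ for all $j\in J$. Then $ww_J$ sends every simple root to a positive root, so $w=w_J$.

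(2) The four elements $s_i^ays_i^b$, with $a,b\in\{0,1\}$, are distinct. For $k,k'\in I\backslash K_i$ define $a,b$ by $kxk'^*\in\Omega_{s_i^ays_i^b}$. By Lemma 3.2(2) and its mirror image, $a$ depends only on $k$ and $b$ only on $k'$. Each equals $1$ for exactly one coset. Since $x=x^*$, these two cosets coincide.

(3) We first show that $X=IU\cdot T(F_0)$. For $t\in T(F_0)$ put $a=\alpha_i(t)$, and let $Z_a$ be the set of $2\times2$ matrices $b={}^t\bar b$ of determinant $a$. The map
$$\iota\colon Z_a\to X,\qquad\iota(b)=\varphi_i\big(b\operatorname{diag}(a,1)^{-1}\big)\,t\tag{3.3}$$
is $\mathrm{SL}_2(F)$-equivariant, and sends $\operatorname{diag}(a/c,c)$ to $\alpha_i^\vee(c)^{-1}t$. If $b_{22}\ne0$, then $\iota(b)\in U\cdot T(F_0)$. Every Iwahori orbit in $Z_a$ contains such a $b$. Since $L_{\{i\}}$ normalizes $U^{\{i\}}$, the set $IU\cdot T(F_0)$ is stable under each $K_i$. By (G3) it is all of $X$.

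So let $x\in\Omega_J$ lie in $U\cdot T(F_0)$, and put $L=L_J$. By (3.2) and (G2),
$$\Omega_J=U_0^J\,L(\mathcal O)\varpi^\lambda\,U_0^{J*}.$$
By (G1), $x=u\cdot l$ with $u\in U_0^J$ and $l\in L(\mathcal O)\varpi^\lambda\cap (U_J\cdot T(F_0))$. As $\varpi^\lambda$ is central in $L$, the involution $\theta(g)=l(g^*)^{-1}l^{-1}$ is integral.

It suffices to find a Borel subgroup $B'$ of $L_{\mathbb F_q}$ which is opposite to $\theta B'$. Indeed, if $k\in L(\mathcal O)$ conjugates $B'$ to the standard Borel subgroup, then $k\cdot l\in\Omega_{\varpi^\lambda}$.

*Case (uH).* View $L_{\mathbb F_q}$ as a group over the residue field of $F_0$. Geometrically it has two factors, which $\theta$ exchanges. The required $B'$ form one orbit under the connected fixed group, so Lang's theorem gives a rational one.

*Case (S).* On the generic fibre, $\theta$ is conjugate to an involution inverting $T$. So its fixed Lie algebra has dimension $\dim U_J$. Since $2$ is a unit, the same holds on the special fibre. An involution with this property inverts a maximal torus. The $B'$ opposite to $\theta B'$ then form one orbit under the identity component of the fixed group [Ric, HW]. Lang's theorem applies again. ∎

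## 4. Explicit model of spherical functions

We will treat $v$ as an indeterminate, and put $z=v^2$. Replacing $F_0$ by its unramified extension of odd degree $n$ changes neither $\Lambda$ nor the table in §1.1, except that $v$ takes the value $v_n=q^{-n/2}$. Let $\mathfrak o\subseteq\mathbb Q(v)$ be the ring of functions regular at all the $v_n$.

Let $\mathcal V$ be the localization of $\mathfrak o[\Lambda]$ at the elements $1-e^{2\beta^\vee}$ and $1-ze^{2\beta^\vee}$, for all real roots $\beta$. The operators $\sigma_i$ extend to $\mathcal V$, where
$$\sigma_i^2=1,\qquad\sigma_i(e^{2\mu}f)=e^{2s_i\mu}\sigma_i(f).$$
In this section $c_\beta$ denotes $(1-ze^{-2\beta^\vee})/(1-e^{-2\beta^\vee})$. On $\mathcal V$ we put $\mathbf T_i=c_{\alpha_i}(1+\sigma_i)-1$.

Explicitly, $e^{s_it}=\mathbf a\mathbf x^me^t$ and $\sigma_ie^t=\gamma\,e^{s_it}$, with
$$\gamma=\begin{cases}
\dfrac{v-\mathbf a\mathbf x}{1-v\mathbf a\mathbf x}& m\text{ odd},\\[8pt]
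\dfrac{\mathbf x-v}{1-v\mathbf x}& m\text{ even, (uH)},\\[8pt]
-\dfrac{(\mathbf x-v)(\mathbf x-\kappa v)}{(1-v\mathbf x)(1-\kappa v\mathbf x)}\,p_+-\mathbf a\,p_-& m\text{ even, (S)}.
\end{cases}\tag{4.1}$$

### 4.1. The rank one computation

**Proposition 4.1.** *Take $v=q^{-1/2}$, and let $\phi$ be $I$-invariant and supported in $K\varpi^\lambda K$.*

1. *If $\mathcal R\phi$ is the expansion of a specialized element $f$ of $\mathcal V$, then $\mathcal R(\mathbf T_i\phi)$ is the expansion of $\mathbf T_if$.*
2. *If $\phi$ is $K_i$-invariant, then the restriction of $\mathcal R\phi$ to each $i$-string lies in $c_{\alpha_i}(1+\sigma_i)\mathbb C[\Lambda]$.*

*Proof.* **Reduction to binary forms.** Let $K'=\mathrm{SL}_2(\mathcal O)$, with Iwahori subgroup $I'$. Fix $t$, and use (3.3) to define
$$\psi(b)=\sum_{u\in U_0^{\{i\}}\backslash U^{\{i\}}}\phi(u\cdot\iota(b)),\qquad b\in Z_a.$$
The group $\varphi_i(K')$ normalizes $U^{\{i\}}$ and $U_0^{\{i\}}$. So $\psi$ is $I'$-invariant, and $\phi\mapsto\psi$ commutes with $\mathbf T_i$.

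Every $K'$-orbit in $Z_a$ contains a diagonal $b$ with $|b_{11}|\le|b_{22}|$. Call such a matrix *reduced*. Applying Proposition 3.1(1) to the characteristic function of $X\cap K\varpi^\lambda K$ shows that the sum is finite. It also shows that $\psi$ is supported on finitely many $K'$-orbits. The restriction of $\mathcal R\phi$ to the string of $t$ is the rank one Radon transform of $\psi$.

We claim that $\mathcal R\mathbf T_i=\mathbf T_i\mathcal R$ on every string. This implies (1). Indeed, expand only the denominators of $f$ attached to positive roots other than $\alpha_i$. This gives a rational function on each string. The operation commutes with $\sigma_i$, since $s_i$ permutes these roots.

Both $\mathcal R$ and $\mathcal R\mathbf T_i$ are unchanged when $\psi$ is conjugated by $\operatorname{diag}(1,-1)$. So we may assume that $\psi$ is invariant under this conjugation.

In a given $K'$-orbit, the matrices for which $b_{22}$ has the largest absolute value among the entries form the $I'$-orbits of reduced matrices. The others form at most one orbit under $I'$ and $\operatorname{diag}(1,-1)$. If the two elementary divisors differ, this follows by diagonalizing with a lower unipotent element of $I'$. If they agree, it follows from Hensel's lemma and from transitivity on the isotropic lines of the reduction: $\mathrm{SU}_2$ is transitive on them, and in the case (S) a reflection exchanges them.

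Thus $\psi$ is a combination of functions $1_{I'\cdot b}$ and $(1+\mathbf T_i)1_{I'\cdot b}$ with $b$ reduced. On both sides we have $(1+\mathbf T_i)^2=(1+z)(1+\mathbf T_i)$. So it suffices to prove the claim for $1_{I'\cdot b}$, and (2) will follow as well. After changing $t$ within its string, we may take $b=\operatorname{diag}(a,1)$ with $a=\varpi^ma_0$ and $m\ge0$. We divide all transforms by $q^{\rho(|t|)/2}e^t$, which is the transform of $1_{I'\cdot b}$.

**The integral.** Write a general matrix as $\begin{pmatrix}1&\xi\\0&1\end{pmatrix}\cdot\operatorname{diag}(a/c,c)$. The invariant measure on $Z_a$ is $|c|_F\,d\xi\,d^\times c$, which we normalize so that $I'\cdot b$ has volume $1$. Averaging $1_{I'\cdot b}$ over $K'$ gives the invariant probability measure on $K'\cdot b$. Under it, $c$ is distributed as the value of the form $b$ on a random primitive vector.

Put $[c]=|c|_F^{-1/2}e^{\alpha_i^\vee(c)^{-1}}$. Splitting $\mathbb P^1(F)$ into one residue disc and a copy of $\mathcal O$, we find that the transform of $(1+\mathbf T_i)1_{I'\cdot b}$ is
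$$\Gamma=z+\int_{\mathcal O}[a+\mathrm{Nm}\,\xi]\,d\xi.$$
With $a$ replaced by $0$, this would be $z+(1-z)/(1-\mathbf x^2)=c_{\alpha_i}$. The two integrands agree unless $\varpi^m$ divides $\mathrm{Nm}\,\xi$. We must show that $\Gamma-c_{\alpha_i}=c_{\alpha_i}\gamma\,\mathbf a\mathbf x^m$.

For odd $m$ we get
$$\Gamma-c_{\alpha_i}=v\mathbf a\mathbf x^m-\frac{(1-z)\mathbf x^{m+1}}{1-\mathbf x^2}=\mathbf a\mathbf x^m\,\frac{(v-\mathbf a\mathbf x)(1+v\mathbf a\mathbf x)}{1-\mathbf x^2},$$
as desired. For even $m$ we get
$$\Gamma-c_{\alpha_i}=\mathbf x^m\Big(\Gamma_0-\frac{1-z}{1-\mathbf x^2}\Big),\qquad\Gamma_0=\int_{\mathcal O}[a_0+\mathrm{Nm}\,\xi]\,d\xi.$$

*Case (uH).* The element $a_0+\mathrm{Nm}\,\xi$ is a unit with probability $1-v-z$. It has valuation $j\ge1$ with probability $(1-z)v^j$. So $\Gamma_0=(1-z)/(1-\mathbf x)-v$, and
$$\Gamma_0-\frac{1-z}{1-\mathbf x^2}=\frac{(\mathbf x-v)(1+v\mathbf x)}{1-\mathbf x^2}.$$

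*Case (S).* The polynomial $a_0+\xi^2$ has $1+\kappa$ roots modulo $\varpi$. On the residue disc of each root, its values are uniformly distributed in $\varpi\mathcal O$. The sum of its quadratic character over $\mathbb F_q$ is $-1$. Hence
$$\Gamma_0=\Big(1+(1+\kappa)\frac{v(\mathbf x-v)}{1-v\mathbf x}\Big)p_+-zp_-.$$
After subtracting $(1-z)/(1-\mathbf x^2)$, the coefficient of $p_-$ is $-c_{\alpha_i}$. The coefficient of $p_+$ is
$$\frac{z-\mathbf x^2}{1-\mathbf x^2}\quad(\kappa=-1),\qquad-\frac{(\mathbf x-v)^2(1+v\mathbf x)}{(1-v\mathbf x)(1-\mathbf x^2)}\quad(\kappa=1).$$
All of these agree with (4.1). ∎

### 4.2. The Weyl group action and the $K$-orbits

**Proposition 4.2.** *The $\sigma_i$ define an action of $W$ on $\mathcal V$.*

*Proof.* Let $\{i,j\}$ be of finite type, and let $B$ be the difference of the two sides of the braid relation for $\mathbf T_i,\mathbf T_j$ on $\mathcal V$. For dominant $t$, Lemma 3.2(3) and Proposition 4.1 show that $Be^t$ vanishes at every $v_n$. Hence $Be^t=0$.

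Write $B=\sum_wB_w$, where $B_w(e^{2\mu}f)=e^{2w\mu}B_w(f)$. Then $\sum_we^{2w\mu}B_w(e^t)=0$ for all dominant $\mu$ and $t$. Independence of characters gives $B_w(e^t)=0$. Dominant elements represent all classes modulo $2Y$, so $B_w=0$. For the longest element of $W_{\{i,j\}}$, the operator $B_w$ is a product of factors $c_\beta$ times $\sigma_i\sigma_j\cdots-\sigma_j\sigma_i\cdots$. ∎

So §2.2 applies to $\mathcal V$, with $\tau\mapsto z$, $e^\mu\mapsto e^{2\mu}$ and $[w]\mapsto\sigma_w$.

**Lemma 4.3.**

1. *If $i$ is degenerate for $(\mu,\eta)$, then $\sigma_ie^\mu_\eta=-e^{s_i\mu}_\eta$, and the set of degenerate indices is unchanged.*
2. *Otherwise $\sigma_ie^\mu_\eta$ is a series of rational multiples of terms $v^ae^{s_i\mu-n\alpha_i^\vee}_{\eta'}$, with $a,n\ge0$ and $a+n\ge1$. The index $i$ is not degenerate for any of these terms.*
3. *The expansion of $\sigma_we^\mu_\eta$ is obtained by iterating these rules along a reduced word. Its degrees have the form $w\mu-\sum_{\beta\in\mathrm{Inv}(w)}n_\beta\beta^\vee$, where the $n_\beta\ge0$ are the exponents $n$ chosen at the successive steps.*

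*Proof.* Parts (1) and (2) are read off from (4.1). Here we use that $\sigma_i$ commutes with $p_\pm$ and preserves the parity of $m$, and that $s_i\mu\equiv\mu$ modulo $2Y$ when $m$ is even.

For (3), let $w=s_{i_1}\cdots s_{i_l}$ be reduced. The denominator introduced by $\sigma_{i_k}$ may be taken to be a power of $1-ze^{-2\alpha_{i_k}^\vee}$. The remaining operators replace $\alpha_{i_k}$ by $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. These roots are positive and run through $\mathrm{Inv}(w)$. So the direction of expansion never changes. ∎

**Proposition 4.4** (Relative Cartan decomposition). *Every $K$-orbit in $X\cap K\varpi^\lambda K$ contains an element $t$ of degree $\lambda$. Two such elements of $\Lambda$ lie in the same orbit if and only if their ratio lies in $\prod_{j\in J_\lambda}\alpha_j^\vee(\mathcal O_{F_0}^\times)$.*

*Proof.* The first claim follows from Proposition 3.3 and Lemma 3.2(3). The condition is sufficient by (3.3), since a unimodular binary form represents every unit.

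Conversely, let $t'\in K\cdot t$ have degree $\lambda$. Some function $(1+\mathbf T_{i_1})\cdots(1+\mathbf T_{i_l})1_{I\cdot t}$ is positive at $t'$. By Propositions 3.1, 4.1 and 2.3, $e^{t'}$ then occurs in some $\sigma_we^t$. By Lemma 4.3(3), $w\in W_\lambda$. So $t'/t\in\prod_{j\in J_\lambda}\alpha_j^\vee(F_0^\times)$. It has degree zero and the coroots are independent, so all the factors are units. ∎

Thus for each admissible $(\lambda,\eta)$ there is a unique $K$-invariant function $\phi_{\lambda,\eta}$, supported in $K\varpi^\lambda K$, with $\phi_{\lambda,\eta}(\varpi^\lambda t)=\eta(t)$ for $t\in\Lambda_0$. The elements of $\mathcal S(X/K)$ are exactly the almost finite combinations of these. We have
$$\mathcal A\phi_{\lambda,\eta}=q^{\rho(\lambda)/2}e^\lambda_\eta+\text{lower terms}.\tag{4.2}$$

### 4.3. Straightening relations

**Lemma 4.5.** *Let $g\in\mathbb C[[\Lambda]]^\sigma$, and let $\mu$ be a maximal degree of $g$. If $e^\mu_\eta$ occurs in $g$, then $(\mu,\eta)$ is admissible.*

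*Proof.* Fix $i$, and restrict to an $i$-string. In the case (S) with $m$ even, separate also the $p_+$ and $p_-$ parts. Then $\varepsilon_i$ is homogeneous in $\mathbf x$, of some degree $k\in\{0,1,2\}$, and $D_ig$ has the same top term as $g$.

The map $\varepsilon_is_i$ sends terms with $\alpha_i(|t|)=m$ to terms with $\alpha_i(|t|)=-m-2k$. By the table, it acts as $-1$ when $m=-k$. So (1.1) forces $m>-k$ on a nonzero top term. This gives $m\ge0$ in every case, and $m>0$ on the $p_-$ part. ∎

*Proof of Theorem B.* For a Laurent polynomial $f$, the element
$$D_i(1+\sigma_i)f=D_if+\varepsilon_is_iD_if$$
is fixed by $\varepsilon_is_i$. So by Proposition 4.1(2), $c_{\alpha_i}^{-1}\mathcal R\phi$ satisfies the $i$-th relation (1.1). The factor $c_{\alpha_i}/C$ is an $s_i$-invariant series supported on $2Y$, and multiplication by it preserves that relation. Hence $\mathcal A\phi\in\mathbb C[[\Lambda]]^\sigma$.

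Injectivity follows from (4.2). For surjectivity, Lemma 4.5 and (4.2) let us remove the terms of maximal degree from any $g\in\mathbb C[[\Lambda]]^\sigma$, one height at a time. All degrees stay in a fixed almost finite set, so the process converges. Equivariance is Proposition 3.1(2). ∎

### 4.4. Generic computation

Let $O$ be a $K$-orbit in $X\cap K\varpi^\lambda K$. Let $\Lambda_O$ be the set of $t\in\Lambda$ of degree $\lambda$ which lie in $O$, and put $e_O=\sum_{t\in\Lambda_O}e^t$. By Proposition 4.4, $\Lambda_O$ also defines an orbit over each unramified extension of odd degree. We denote it by $O$ as well.

**Proposition 4.6.** *For each $y=y^*$ there is an element $\Phi_y\in\mathcal V$ which specializes at every $v_n$ to $v_n^{\rho(\lambda)}\mathcal R(1_{O\cap\Omega_y})$. These elements are determined by $\Phi_{\varpi^\lambda}=e_O$ and the two rules*
$$\Phi_{s_iys_i}=\mathbf T_i\Phi_y\qquad\text{if }\ell(s_iys_i)=\ell(y)+2,$$
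$$\sum_{w\in W_J,\ w^2=1}\Phi_{w\varpi^\lambda}=\sum_{t\in\Lambda_O}b_{J,t}^{-1}\,\Sigma_Je^t\qquad\text{if }J\subseteq J_\lambda\text{ is of finite type}.$$
*Here $b_{J,t}\in\mathfrak o^\times$ is the coefficient of $e^t$ in $\Sigma_Je_O$.*

*Proof.* In the situation of the first rule, Proposition 3.3(2) gives
$$\mathbf T_i1_{O\cap\Omega_y}=1_{O\cap\Omega_{s_iys_i}}.$$

By Proposition 3.1(1), $b_{J,t}$ specializes to $(\Sigma_J1_{O\cap\Omega_{\varpi^\lambda}})(t)$. By (3.1) this number is positive and depends only on $K_J\cdot t$. Proposition 3.3(3) then gives
$$1_{O\cap\Omega_J}=\sum_{t\in\Lambda_O}b_{J,t}^{-1}\Sigma_J1_{I\cdot t}.$$
Now apply Proposition 4.1 and induct on $\ell(y)$, using Proposition 3.3(1). ∎

*Proof of Theorem C(1).* Put $J=J_\lambda$ and
$$n_t=q^{-\ell(w_J)}\,\#\{k\in I\backslash K_J:k\cdot t\in I\cdot t\}.$$
This is the specialization of the coefficient of $e^t$ in $\Sigma_Je^t$, which we also denote by $n_t$. By Proposition 3.3(3) and the proof of Proposition 4.4, $O\cap\Omega_J$ is a single $K_J$-orbit. Hence $\Sigma_J1_{I\cdot t}=n_t1_{O\cap\Omega_J}$. Applying $\mathbf T_{w_1}$ for all $w_1\in W^J$ gives
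$$n_t\sum_y\Phi_y=\sum_{w\in W}\mathbf T_we^t=C\sum_{w\in W}\sigma_we^t.$$
The convergence and the second equality are Lemma 4.7 below. Each coefficient on the left is a finite sum, by Lemma 4.8. The same holds on the right, by Lemma 4.3(3) and the finiteness of $W_\lambda$. So we may set $v=q^{-1/2}$. ∎

### 4.5. The inversion formula

Assume that $\lambda$ is moderate. We work with series of degrees $\le\lambda$ and coefficients in $\mathbb Q((v))$. We give $v^ae^t$ the order $a+\rho(\lambda-|t|)$, and convergence refers to this order.

If $W_\lambda$ is finite, let $E$ be the $\mathbb Q$-span of all the $e^\lambda_\eta$. Otherwise let $E$ be the span of those $e^\lambda_\eta$ for which some $j\in J_\lambda$ is not degenerate.

**Lemma 4.7.** *For $f\in E$, both $\sigma_wf$ and $\mathbf T_wf$ tend to $0$ as $\ell(w)\to\infty$, and*
$$\sum_w\mathbf T_wf=C\sum_w\sigma_wf.$$

*Proof.* Take $f=e^\lambda_\eta$. Write $w=w'w''$ with $w'\in W^{J_\lambda}$ and $w''\in W_\lambda$, and expand $\sigma_wf$ by Lemma 4.3. A term obtained with $k$ nondegenerate steps has order at least
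$$\rho(\lambda-w\lambda)+k\ge\ell(w')+k.$$
This proves $\sigma_wf\to0$ if $W_\lambda$ is finite, and also in the case (uH).

In the remaining case, consider the steps belonging to $w''$. At every stage some $j\in J_\lambda$ is not degenerate. This holds at the start, and Lemma 4.3(1) and (2) preserve it. During a run of degenerate steps, the set of degenerate indices is constant. So the run is a reduced word in a proper subset of $J_\lambda$. As $\lambda$ is moderate, its length is bounded by a constant $M$. Thus $\ell(w'')\le k+(k+1)M$, and again $\sigma_wf\to0$.

By the bound in Proposition 2.3, the family $R_{w',w}\sigma_{w'}f$, indexed by $W\times W$, is summable. The other claims follow from that proposition. ∎

**Lemma 4.8.** *The family $(\mathbf T_w\Phi_y)_{w,y}$ is summable. For fixed $w$ and $t'$, the monomial $e^{t'}$ occurs in only finitely many $\mathbf T_w\Phi_y$. Moreover*
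$$W(z)\sum_y\Phi_y=C\sum_w\sigma_wf\qquad\text{for some }f\in E\otimes\mathbb Q((v)).$$

*Proof.* We have $e_O\in E$. If $J\ne\emptyset$, then $\Sigma_J$ has the right factor $1+\sigma_j$ for each $j\in J$. This factor kills $e^\lambda_\eta$ when $j$ is degenerate. So $\Sigma_Je^t\in\Sigma_JE$. By Proposition 4.6, every $\Phi_y$ is therefore a finite $\mathfrak o$-combination of elements $\mathbf T_wf$ with $f\in E$.

By Proposition 3.3(1), we can write $\Phi_y=\mathbf T_{w_y}\Phi_{y_0}$. Here $y_0$ is one of the finitely many elements $w_J\varpi^\lambda$, and $\ell(y)=\ell(y_0)+2\ell(w_y)$. The word for $w_y$ is reduced, since each of its letters raises the length by $2$.

For each $l$, the $\mathbb Z$-span of the $z^k\mathbf T_w$ with $k\ge0$ and $k+\ell(w)\ge l$ is a two-sided ideal of the Hecke algebra over $\mathbb Z[z]$. Together with Lemma 4.7, this shows that $\mathbf T_w\Phi_y\to0$ as $\ell(w)+\ell(y)\to\infty$.

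Fix $w$ and $t'$, and put $b=2\ell(w)+\rho(\lambda-|t'|)$. The operators $q\mathbf T_i$ preserve integer-valued functions. So the coefficient of $e^{t'}$ in $\mathbf T_w\Phi_y$ is $v^b$ times a rational function which takes integer values at all $v_n$. For all but finitely many $y$, that rational function vanishes at $v=0$. Its integer values then tend to $0$, so it is identically zero. This proves the finiteness claim.

In particular, the identity
$$\sum_y\mathbf T_w\Phi_y=z^{\ell(w)}\sum_y\Phi_y$$
can be checked at the $v_n$. There it says that $\mathbf T_w1_O=z^{\ell(w)}1_O$, which is true. So the sum of the whole family is $W(z)\sum_y\Phi_y$.

Now sum over $w$ first instead. For $f\in E$ we have $\sum_w\mathbf T_w\mathbf T_{w'}f=z^{\ell(w')}\sum_w\mathbf T_wf$. So the total is $\sum_w\mathbf T_wf$ for some $f\in E\otimes\mathbb Q((v))$. Apply Lemma 4.7. ∎

*Proof of Theorem C(2).* By Lemmas 2.1 and 4.3(3), no $\sigma_wf$ with $f\in E$ has a dominant term of degree other than $\lambda$. By Lemma 4.8, the same holds for $C^{-1}\sum_y\Phi_y$. Each coefficient of this series is a finite sum of elements of $\mathfrak o$. Setting $v=q^{-1/2}$ therefore turns it into $q^{-\rho(\lambda)/2}\mathcal A(1_O)$. Its part of degree $\lambda$ is $e_O$, by Proposition 3.1(1). ∎

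## 5. Applications

### 5.1. Explicit bases

*Proof of Theorem A.* We use a leading term argument, as in [AS, CZ1, CZ2].

For a character $\eta$ of $\Lambda_0$, let $\epsilon_i(\eta)=1$ if $\eta$ is nontrivial on $\alpha_i^\vee(\mathcal O_{F_0}^\times)$, and $\epsilon_i(\eta)=0$ otherwise. Then $(\lambda,\eta)$ is admissible exactly when $\alpha_i(\lambda)\ge\epsilon_i(\eta)$ for all $i$.

For each $\eta$ and each class in $Y/2Y$, choose $\lambda$ in that class with
$$\alpha_i(\lambda)-\epsilon_i(\eta)\in\{0,1\}\qquad\text{for all }i.$$
This is possible because $Y\to\mathbb Z^r$ is surjective. Let $\mathcal B$ be the resulting set of $2^d|\Lambda_0|$ pairs. Every admissible pair is uniquely of the form $(\lambda+2\nu,\eta)$, with $(\lambda,\eta)\in\mathcal B$ and $\nu$ dominant. By (G3), (4.2) and Theorem B,
$$h_\nu*\phi_{\lambda,\eta}=\phi_{\lambda+2\nu,\eta}+\text{lower terms}.$$
A set of coweights $\nu$ is almost finite if and only if the set of $\lambda+2\nu$ is. So triangularity shows that the $\phi_{\lambda,\eta}$ with $(\lambda,\eta)\in\mathcal B$ form a basis over $\mathcal H(G,K)$. ∎

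### 5.2. Case (uH)

*Proof of Theorem D.* Put $\tau=-v$ and $g'=(1-\tau\mathbf x)g^{\mathrm{tw}}$. The $i$-th relation (1.1) becomes $g'=-\mathbf x\,s_i(g')$. It forces $g'$ to be a Laurent polynomial on each string, divisible by $1-\mathbf x$. So it is equivalent to the $s_i$-invariance of $g'/(1-\mathbf x)$, and hence to that of $C_\tau g^{\mathrm{tw}}$.

By Theorem B, the map $\phi\mapsto C_\tau(\mathcal A\phi)^{\mathrm{tw}}$ is therefore an isomorphism onto $\mathbb C[[Y]]^W$. By Theorem C(2) and the definition of $P_\lambda$, it sends $\phi_\lambda$ to $(-1)^{\rho(\lambda)}q^{\rho(\lambda)/2}P_\lambda(\tau)$. For $\lambda=0$ this says $(\mathcal A\phi_0)^{\mathrm{tw}}=C_\tau^{-1}$. Since $C^{\mathrm{tw}}=C=C_{\tau^2}^{[2]}$, the theorem follows. ∎

For loop groups we obtain a relative counterpart of the affine Gindikin–Karpelevich formula of [BGKP].

**Corollary 5.1.** *In the case (uH), let $G$ be untwisted affine with simply laced finite part of exponents $m_1,\dots,m_l$. Let $\delta$ be the minimal positive imaginary coroot, and put $\tau=-q^{-1/2}$. Then*
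$$\sum_{\gamma\ge0}\#\{u\in U_0\backslash U:u\varpi^{-\gamma}u^*\in K\}\,\tau^{\rho(\gamma)}e^{-\gamma}
=\prod_{\beta>0\text{ real}}\frac{1+\tau e^{-\beta^\vee}}{1+e^{-\beta^\vee}}\;\prod_{j=1}^l\prod_{n\ge1}\frac{(1+\tau e^{-n\delta})(1+\tau^{m_j}e^{-n\delta})}{(1+e^{-n\delta})(1+\tau^{m_j+1}e^{-n\delta})}.$$

*Proof.* The left side is $(\mathcal R\phi_0)^{\mathrm{tw}}$. The dominant coweights $\le0$ are the $-n\delta$ with $n\ge0$. So $\mathfrak m_\tau$ is the part of $\Delta^{-1}$ supported on $\mathbb Z\delta$. Macdonald's constant term identity, proved by Cherednik [Che], evaluates it as
$$\mathfrak m_\tau=\prod_{j=1}^l\prod_{n\ge1}\frac{(1-\tau e^{-n\delta})(1-\tau^{m_j}e^{-n\delta})}{(1-e^{-n\delta})(1-\tau^{m_j+1}e^{-n\delta})}.$$
Substitute this into Theorem D. ∎

### 5.3. Case (S)

Suppose that every dominant coweight is moderate, for instance that $G$ is reductive or affine. Define $\tilde\phi\colon\Lambda\to\mathbb C$ by
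$$\mathcal A\phi=\sum_tq^{\rho(|t|)/2}\tilde\phi(t)e^t.$$
Theorems B and C give the following model, which is also valid in the case (uH).

**Corollary 5.2.** *The function $\tilde\phi$ agrees with $\phi$ on dominant elements. It is the unique such extension whose series lies in $\mathbb C[[\Lambda]]^\sigma$. For $h\in\mathcal H(G,K)$ and dominant $t$,*
$$(h*\phi)(t)=\sum_\mu n_h(\mu)\,\tilde\phi(\varpi^{-2\mu}t).$$

So Hecke operators act by translations followed by straightening, and the relations come from rank one. For $G=\mathrm{SO}_3$, index $t$ by $m$ and fix $a_0$. The first two relations (1.1) are then
$$\tilde\phi(-1)=\tilde\phi(1),\qquad\tilde\phi(-2)+\kappa\,\tilde\phi(2)=(1+\kappa)\,\tilde\phi(0).$$
These are the relations found by lattice counting in [CZ2].

Finally take $G=\mathrm{SO}(V)$, where $V$ has antidiagonal Gram matrix $w_V$ with entries $1$. The map $x\mapsto xw_V$ identifies $X$ with the orthogonal involutions of $V$ whose eigenspaces have dimensions $\lceil\dim V/2\rceil$ and $\lfloor\dim V/2\rfloor$. For odd $\dim V$, the module $\mathcal S(X/K)$ is the one studied in [CZ2]. For even $\dim V$, that module is the subspace fixed by the graph automorphism, which commutes with $\mathcal A$. Theorems B and C thus give both orthogonal spherical transforms asked for there.
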